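\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corol}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\Hreg}{H_{\mathrm{reg}}}
\newcommand{\col}{\mathrm{c}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Regularized minimum output entropy of random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical capacity of a quantum channel is a limit over arbitrarily many uses. For Haar random channels, the known bounds on this limit come from partial transposition. When the output dimension is $k$ and the input and environment have the same large dimension, these bounds leave open whether the capacity stays bounded as $k$ grows, as the one-shot Holevo information does, or is as large as $\frac12\log k$.

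We prove that it stays bounded. More generally, let the ratio of the input dimension to the environment dimension tend to $\lambda\le k/\log k$. With probability tending to one, all tensor powers of the channel then have minimum output entropy at least $\log k-\log(1+\lambda)-11$ per use. For bounded $\lambda$, this determines the regularized entropy and the entanglement cost of the corresponding random states up to an additive constant. It does the same for the capacity of the random mixed-unitary channel.

The main tool is a Khintchine inequality for many copies of the same random matrices, coupled to a reference system of linearly many qubits.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An isometry $V\colon\C^r\to\C^k\otimes\C^N$ defines a quantum channel $\Phi(\rho)=\Tr_{\C^N}(V\rho V^*)$, with input dimension $r$, output dimension $k$ and environment dimension $N$. Writing $H$ for the von Neumann entropy, its minimum output entropy and the regularization of this quantity are
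\begin{equation}
\Hmin(\Phi)=\min_\rho H(\Phi(\rho)),\qquad \Hreg(\Phi)=\inf_{n\ge1}\frac1n\Hmin(\Phi^{\otimes n}).
\end{equation}
The second one has the operational meaning. It controls the classical capacity of $\Phi$, and the entanglement cost of every state supported on the range of $V$.

Random channels are the classical source of examples where entangled inputs lower the output entropy \cite{HW08,Has09}. A standard setting is to fix $k$ and let $N\to\infty$ with $r/N\to\lambda$. There the limit of $\Hmin$ is known exactly, and the violation of additivity obtained from two conjugate channels and a Bell state is at most of constant order \cite{BCN16}. Much less is known about $\Hreg$. Hayden, Leung and Winter \cite{HLW06} already pointed out that the one-shot estimates for random subspaces have uncertain operational content, because regularization might destroy them.

Montanaro \cite{Mon13} obtained the first bounds beyond this point, from the norm of the partial transpose of $VV^*$. Fukuda and Nechita \cite{FN15} refined them in the setting above, and called $\Hreg/\Hmin$ the \emph{additivity rate}. For $\lambda\asymp k^{1-\tau}$ with $0<\tau\le2$, their bounds on the capacity and on the rate are
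\begin{equation}\label{eq:old}
C(\Phi)\le\Bigl(1-\frac\tau2\Bigr)\log k+O(1),\qquad \frac{\Hreg(\Phi)}{\Hmin(\Phi)}\ge\frac\tau2-o(1)\qquad(k\to\infty).
\end{equation}
They give a bounded capacity and a rate tending to one only when $\tau\ge2$. In the central case $r=N$, that is $\tau=1$, they leave the rate anywhere between $1/2$ and $1$. This is the case of mixed-unitary channels of the kind used by Hastings. For the min-entropy the value $1/2$ is attained by conjugate pairs \cite{HW08}, so the gap cannot simply be attributed to loose estimates.

A second line of work uses Haagerup's inequality \cite{Haa79,Col18,FHS22}. Collins and Youn \cite{CY22} bounded the regularized entropy of an infinite-dimensional channel built from the regular representation of a free group. Strong convergence carries such estimates over to matrices, as in the recent constructions \cite{Wan26,ZZCW26}, but only for a number of copies that is fixed before the dimension grows. The capacity of a finite-dimensional channel requires the opposite order of limits.

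\medskip
This paper obtains bounds in that order. Its contents are as follows.
\begin{itemize}
\item Sec.~\ref{sec:uniform} contains the main result, Theorem~\ref{thm:main}. It replaces $\tau/2$ by $\min(\tau,1)$ in both estimates of \eqref{eq:old}. The additivity rate thus tends to one whenever the input dimension is at most a constant multiple of the environment dimension. For $\tau>1$ the capacity tends to zero.
\item In Sec.~\ref{sec:consequences} we deduce that the random mixed-unitary channel has capacity $\log(N/k)+O(1)$. We also show that random states of rank $N$ on $\C^k\otimes\C^N$ have entanglement cost $\log k-O(1)$, which is twice the upper bound on their squashed entanglement.
\item The proof bounds the entropy of one output conditioned on other outputs. The conditioning system is large, but it has a bounded number of qubits per remaining input. Sec.~\ref{sec:khintchine} proves a Khintchine inequality adapted to this situation. We take a moment of order $p$ per input, so that the dimension of the conditioning system enters only through a $p$-th root. The comparable use of high moments for random access codes is in \cite{BRW08}.
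\item The resulting polynomials are estimated by Montanaro's partial transposition argument, applied to long Wick products of the Kraus operators instead of $VV^*$. The required norm bound is proved in Sec.~\ref{sec:transpose}.
\end{itemize}

Two limitations should be stated. For $0<\tau<1$ we double the known lower bound on the rate but do not determine the rate. In particular we do not decide the alternative of \cite{HLW06} for states of nearly full rank. Also, we give no explicit estimate of how large $N$ must be in terms of $k$ and $\lambda$.

\section{Notations and prerequisites}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $\Tr$ for the trace, $\tr$ for the normalized trace, $\|\cdot\|$ for the operator norm and $e_{ab}$ for matrix units. The integer $k\ge2$ is fixed, and $N\to\infty$ with $r\le kN$ and $r/N\to\lambda\in(0,k]$. For random variables $F_N$ and a constant $b$, the notation $F_N\le b+o(1)$ means that $(F_N-b)_+\to0$ in probability.

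\subsection{Channels and entropies}

\paragraph{Capacity and entanglement cost.}
The classical capacity is $C(\Phi)=\lim_n\chi(\Phi^{\otimes n})/n$, where $\chi$ is the maximal Holevo information of an output ensemble \cite{Hol98,SW97}. Hence a channel with output dimension $d$ satisfies
\begin{equation}\label{eq:capacity}
C(\Phi)\le\log d-\Hreg(\Phi).
\end{equation}
The complementary channel $\rho\mapsto\Tr_{\C^k}(V\rho V^*)$ has the same $\Hreg$ as $\Phi$, since minima are attained on pure inputs.

The entanglement cost $E_C$ is the regularized entanglement of formation \cite{HHT01}. If $\rho$ is supported on the range of $V$, every pure state in a decomposition of $\rho^{\otimes n}$ lies in the range of $V^{\otimes n}$. Therefore
\begin{equation}\label{eq:cost}
\Hreg(\Phi)\le E_C(\rho)\le\log k.
\end{equation}
The distillable entanglement, the squashed entanglement and the mutual information satisfy $E_D\le E_{\mathrm{sq}}\le\frac12I$ \cite{CW04}.

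\paragraph{Random channels.}
Write $V=\sum_{a\in[k]}e_a\otimes V_a$, with $N\times r$ blocks $V_a$. We treat two models.
\begin{itemize}
\item In the \emph{isometric model}, $V$ is a Haar distributed isometry.
\item In the \emph{unitary model}, $r=N$ and $V_a=U_a/\sqrt k$, with $U_1,\dots,U_k$ independent Haar unitaries. Here $\lambda=1$, and the complementary channel is $\Psi(\rho)=\frac1k\sum_aU_a\rho U_a^*$.
\end{itemize}

\subsection{Reference systems}

Let $R$ be a finite-dimensional Hilbert space. For an operator $G=\sum_{a,b}e_{ab}\otimes G_{ab}$ on $\C^k\otimes R$, set
\begin{equation}
\tr_kG=\frac1k\sum_aG_{aa},\qquad
\|G\|_\col=\|\tr_k(G^*G)\|^{1/2}=\frac1{\sqrt k}\Bigl\|\sum_{a,b}G_{ab}^*G_{ab}\Bigr\|^{1/2}.
\end{equation}
Up to the factor $\sqrt k$, $\|G\|_\col$ is the operator norm of the column $(G_{ab})_{a,b}$. It is thus a norm, and $\|G\|_\col\le\|G\|$.

For a tuple $X=(X_a)_{a\in[k]}$ of $N\times r$ matrices, define an operator on $\C^r\otimes R$ by
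\begin{equation}
Z_X(G)=\sum_{a,b}X_a^*X_b\otimes G_{ab}.
\end{equation}
Then $Z_V=\Phi^*\otimes\mathrm{id}$. We write $Z_X(G)^{(i)}$ for this operator acting on the $i$-th factor of $(\C^r)^{\otimes m}$ and on $R$.

\begin{definition}\label{def:N}
Fix $\kappa,\nu,\mu>0$. We set
\[
\Nn(X)=\Nn_{\kappa,\nu,\mu}(X)=\sup\ \frac1m\Bigl\|\sum_{i=1}^mZ_X(G_i)^{(i)}\Bigr\|.
\]
The supremum is over all $m\ge1$, all $R$ with $\dim R\le e^{\kappa m}$, and all Hermitian $G_1,\dots,G_m$ on $\C^k\otimes R$ such that
\[
\tr_kG_i=0,\qquad\|G_i\|_\col\le\nu,\qquad\|G_i\|\le\mu .
\]
\end{definition}

The $G_i$ may depend on $X$ and need not commute. The function $\Nn$ is continuous, and
\begin{equation}\label{eq:trivial}
\Nn(X)\le\mu\Bigl\|\sum_aX_a^*X_a\Bigr\|.
\end{equation}

\subsection{Gaussian matrices}

A \emph{Gaussian tuple} $Y=(Y_a)_{a\in[k]}$ consists of $N\times r$ matrices whose entries are independent centered complex Gaussians of variance $1/N$. The norm $\|Y_a\|$ tends to $1+\sqrt\lambda$ in probability, and each of its moments is bounded uniformly in $N$.

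Let $g$ be a finite family of independent $d\times d$ matrices with independent centered complex Gaussian entries of variance $1/d$. By Voiculescu's theorem, normalized traces of $*$-polynomials in $g$ converge in probability to those of a free circular family $c$. We also need the following result.

\begin{theorem}[Belinschi and Capitaine {\cite[Theorem 1]{BC22}}]\label{thm:BC}
Let $g'$ be an independent copy of $g$. For every $*$-polynomial $P$ with coefficients in a fixed matrix algebra, almost surely
\[
\lim_{d\to\infty}\|P(g\otimes1,1\otimes g')\|=\|P(c\otimes1,1\otimes c)\|,
\]
where the right-hand side is the norm in the minimal tensor product.
\end{theorem}

The cited statement is for GUE matrices and scalar coefficients. We apply it to the real and imaginary parts of $g$ and $g'$, and matrix coefficients are then allowed by \cite[Proposition 7.3]{Mal12}.

\section{The output entropy of tensor powers}

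\subsection{A bound uniform in the number of uses}\label{sec:uniform}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a random channel in the isometric or the unitary model, and let
\begin{equation}\label{eq:delta}
\delta=\log(1+\lambda)+7+\frac{4\lambda\log k}{k}.
\end{equation}
With probability tending to one as $N\to\infty$,
\[
\Hmin(\Phi^{\otimes n})\ge n(\log k-\delta)\qquad\text{for all }n\ge1.
\]
If $\lambda\le1$, the same holds with $\delta=24\sqrt\lambda\,\log(e/\lambda)$.
\end{theorem}

We derive the theorem from two statements. The first is proved in Secs.~\ref{sec:khintchine} and~\ref{sec:transpose}. What matters is that its right-hand side does not depend on $\kappa$.

\begin{prop}\label{prop:haar}
In both models, for all fixed $\kappa,\nu,\mu>0$,
\[
\Nn_{\kappa,\nu,\mu}(V)\le7\sqrt\lambda\,\nu+\frac{2\lambda}{k}\,\mu+o(1).
\]
\end{prop}

The second bounds a conditional entropy by a single observable. For $\gamma>0$, set
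\[
\mu(\gamma)=\log\Bigl(1+\frac{k^2}\gamma\Bigr),\qquad
\nu(\gamma)=\begin{cases}3/\sqrt\gamma&\text{if }\gamma\ge1,\\ 3+\log(1/\gamma)&\text{if }\gamma\le1.\end{cases}
\]

\begin{lemma}\label{lem:entropy}
Let $\rho$ be a state on $A\otimes R$, where $A=\C^k$, and let $\gamma>0$. There is a Hermitian $G$ with $\tr_kG=0$, $\|G\|_\col\le\nu(\gamma)$ and $\|G\|\le\mu(\gamma)$, such that
\[
\log k-H(A|R)_\rho\le\log(1+\gamma)+\Tr(\rho G).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose $\gamma$ so that
\[
b:=\log(1+\gamma)+7\sqrt\lambda\,\nu(\gamma)+\frac{2\lambda}k\mu(\gamma)<\delta .
\]
For \eqref{eq:delta}, take $\gamma=99+100\lambda$. The three terms are then at most $\log(1+\lambda)+4.61$, $2.1$ and $4\lambda(\log k)/k$. For $\lambda\le1$, take $\gamma=\sqrt\lambda$. Using $\frac2k\log(1+k^2)\le1.61$, we get $b\le\sqrt\lambda\,(23.61+4\log(1/\lambda))$, which is again less than $\delta$.

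Pick $\varepsilon>0$ with $b+\varepsilon+2\varepsilon\log k\le\delta$. Put $\kappa=(\log k)/\varepsilon$, $\nu=\nu(\gamma)$ and $\mu=\mu(\gamma)$. By Proposition~\ref{prop:haar}, with probability tending to one,
\begin{equation}\label{eq:event}
\log(1+\gamma)+\Nn_{\kappa,\nu,\mu}(V)\le b+\varepsilon .
\end{equation}
The rest of the argument is deterministic on this event.

Let $\psi$ be an input state for $n$ uses, and let $\rho=\Phi^{\otimes n}(\psi)$, a state on $A_1\cdots A_n$. For $J\subsetneq[n]$, set
\[
h(J)=\frac1{n-|J|}\sum_{i\notin J}\bigl(\log k-H(A_i|A_J)_\rho\bigr).
\]
Averaging the chain rule over all orderings of $[n]$ gives
\begin{equation}\label{eq:chain}
n\log k-H(\rho)=\sum_{j=0}^{n-1}\binom nj^{-1}\sum_{|J|=j}h(J).
\end{equation}

Suppose that $m=n-|J|\ge\varepsilon n$, and let $R=A_J$. Then $\dim R\le k^n\le e^{\kappa m}$. Let $\psi'$ be obtained from $\psi$ by applying $\Phi$ at the positions in $J$ only. It is a state on $(\C^r)^{\otimes m}\otimes R$. For $i\notin J$, let $G_i$ be given by Lemma~\ref{lem:entropy} for the marginal $\rho_{A_iA_J}$. Since $\Tr(\rho_{A_iA_J}G_i)=\Tr(\psi'Z_V(G_i)^{(i)})$, we obtain from \eqref{eq:event}
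\[
h(J)\le\log(1+\gamma)+\frac1m\Bigl\|\sum_{i\notin J}Z_V(G_i)^{(i)}\Bigr\|\le b+\varepsilon .
\]

Fewer than $\varepsilon n$ values of $j$ in \eqref{eq:chain} have $n-j<\varepsilon n$. For those we use $h(J)\le2\log k$. The sum \eqref{eq:chain} is therefore at most $n(b+\varepsilon+2\varepsilon\log k)\le n\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We may assume that $\rho_R$ is invertible, by restricting $R$ to its support and extending $G$ by zero. Let $\sigma=\frac1k1\otimes\rho_R$. It is the average of the conjugates of $\rho$ by the $k^2$ Weyl operators on $A$, so $\rho\le k^2\sigma$. Define
\[
G_\gamma=\log(\rho+\gamma\sigma)-\log(\gamma\sigma).
\]
Operator monotonicity of the logarithm gives $0\le G_\gamma\le\mu(\gamma)$ and
\begin{equation}\label{eq:relent}
\log k-H(A|R)=\Tr\rho(\log\rho-\log\sigma)\le\log\gamma+\Tr(\rho G_\gamma).
\end{equation}
The map $\tr_k$ is unital and completely positive, and the logarithm is operator concave. Jensen's operator inequality thus yields
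\begin{equation}\label{eq:jensen}
\tr_kG_\gamma\le\log\frac{(1+\gamma)\rho_R}k-\log\frac{\gamma\rho_R}k=\log\Bigl(1+\frac1\gamma\Bigr).
\end{equation}

For $\gamma\le\gamma'$ we have $\rho+\gamma\sigma\le\rho+\gamma'\sigma\le\frac{\gamma'}\gamma(\rho+\gamma\sigma)$, and so
\begin{equation}\label{eq:increment}
0\le G_\gamma-G_{\gamma'}\le\log(\gamma'/\gamma).
\end{equation}
In particular $\Delta=G_\gamma-G_{2\gamma}$ satisfies $\Delta^2\le(\log2)\Delta\le(\log2)G_\gamma$. By \eqref{eq:jensen}, $\|\Delta\|_\col^2\le(\log2)/\gamma$. Since $G_\gamma\to0$ as $\gamma\to\infty$, summing over dyadic scales gives
\[
\|G_\gamma\|_\col\le\sum_{j\ge0}\sqrt{\frac{\log2}{2^j\gamma}}\le\frac3{\sqrt\gamma}.
\]
For $\gamma\le1$, \eqref{eq:increment} also gives $\|G_\gamma\|_\col\le\|G_1\|_\col+\log(1/\gamma)$. Hence $\|G_\gamma\|_\col\le\nu(\gamma)$ in all cases.

Take $G=G_\gamma-1\otimes\tr_kG_\gamma$. Both terms lie between $0$ and $\mu(\gamma)$, so $\|G\|\le\mu(\gamma)$. Moreover $\tr_kG^2=\tr_kG_\gamma^2-(\tr_kG_\gamma)^2$, so $\|G\|_\col\le\nu(\gamma)$. The entropy bound follows from \eqref{eq:relent} and \eqref{eq:jensen}.
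\end{proof}

\subsection{Capacity and entanglement cost}\label{sec:consequences}

\begin{corol}\label{cor:capacity}
The following hold with probability tending to one as $N\to\infty$.
\begin{enumerate}
\item In both models, $C(\Phi)\le\delta$ and $\Hmin(\Phi)-\delta\le\Hreg(\Phi)\le\Hmin(\Phi)$. In particular, if $\lambda\asymp k^{1-\tau}$ with $\tau>0$, then as $k\to\infty$
\[
C(\Phi)\le(1-\tau)_+\log k+O(1),\qquad\frac{\Hreg(\Phi)}{\Hmin(\Phi)}\ge\min(\tau,1)-O\Bigl(\frac1{\log k}\Bigr),
\]
and the bound $\delta$ on the capacity tends to zero if $\tau>1$.
\item The channel $\Psi(\rho)=\frac1k\sum_aU_a\rho U_a^*$ satisfies
\[
\log\frac Nk\le C(\Psi)\le\log\frac Nk+10 .
\]
\end{enumerate}
\end{corol}

\begin{proof}
The first item follows from Theorem~\ref{thm:main}, \eqref{eq:capacity} and $\Hmin(\Phi)\le\log k$. For $\lambda=1$ we have $\delta<10$, so \eqref{eq:capacity} applied to $\Psi$ gives the upper bound in the second item. For the lower bound, use the uniform ensemble on an orthonormal basis. Its average output is $1/N$ times the identity, and each output has rank at most $k$.
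\end{proof}

\begin{corol}\label{cor:cost}
Let $P$ be the projection onto a Haar random subspace of dimension $r$ in $\C^k\otimes\C^N$. With probability tending to one, every state $\rho$ supported on this subspace satisfies
\[
\log k-\delta\le E_C(\rho)\le\log k .
\]
If $1\le\lambda\le k/\log k$, then with probability tending to one the state $\rho=P/r$ satisfies
\[
E_C(\rho)\ge I(\rho)-12\ge2E_{\mathrm{sq}}(\rho)-12\ge2E_D(\rho)-12 .
\]
\end{corol}

\begin{proof}
The first claim is \eqref{eq:cost}. For the second, $\delta\le\log\lambda+11.7$, while $I(\rho)\le\log(kN/r)$, which tends to $\log(k/\lambda)$.
\end{proof}

For example, tracing out the last factor of a Haar random pure state on $\C^k\otimes\C^N\otimes\C^N$ leaves a state of entanglement cost at least $\log k-10$, with probability tending to one.

\begin{remark}[Conjugate channels]
The proofs below are unchanged if $V$ is replaced by its complex conjugate at some of the positions, because conjugation preserves the norms of the operators $\Theta_j$ in \eqref{eq:theta}. Theorem~\ref{thm:main} thus also holds for all products $\Phi^{\otimes n}\otimes\bar\Phi^{\otimes n'}$. On the other hand, the image of the Bell state under $\Phi\otimes\bar\Phi$ has an eigenvalue at least $r/(kN)$ \cite{HW08}. For these products the min-entropy is at most $\frac12\log(kN/r)$ per use, so the theorem has no analogue for that entropy.
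\end{remark}

\section{A Khintchine inequality for many copies}\label{sec:khintchine}

We first prove the Gaussian version of Proposition~\ref{prop:haar}.

\begin{prop}\label{prop:gauss}
Let $Y$ be a Gaussian tuple, let $\kappa,\nu,\mu>0$ be fixed, and set
\[
B=\frac72\sqrt\lambda\,\nu+\frac\lambda k\,\mu .
\]
Then $\E\bigl(\Nn_{\kappa,\nu,\mu}(Y/\sqrt k)-B\bigr)_+\to0$.
\end{prop}

Until the last step of its proof, we assume that the dimensions are commensurate:
\begin{equation}\label{eq:comm}
N=sd,\qquad r=s'd,\qquad\lambda=s'/s,\qquad\text{with $s,s'$ fixed and }d\to\infty .
\end{equation}

\subsection{Wick products}

\paragraph{Definition.}
A \emph{letter} is a symbol $a$ or $a^*$ with $a\in[k]$. We put $(a^*)^*=a$ and $Y_{a^*}=Y_a^*$. A word is \emph{alternating} if starred and unstarred letters alternate in it. For two letters of opposite types, set
\[
\theta(a^*,b)=\delta_{ab},\qquad\theta(a,b^*)=\lambda\,\delta_{ab}.
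\]
The Wick product $W_x=W_x(Y)$ of an alternating word $x$ is defined by $W_\emptyset=1$, $W_\xi=Y_\xi$ and
\begin{equation}\label{eq:wick}
W_{\xi_1\xi_2\cdots\xi_l}=Y_{\xi_1}W_{\xi_2\cdots\xi_l}-\theta(\xi_1,\xi_2)\,W_{\xi_3\cdots\xi_l}.
\end{equation}
Equivalently, one sums over all sets of disjoint pairs of adjacent positions, and replaces each pair in the product $Y_{\xi_1}\cdots Y_{\xi_l}$ by the corresponding scalar $-\theta$. This description shows that the differential of $W_x$ in a direction $h$ is
\begin{equation}\label{eq:diff}
\sum_{i=1}^lW_{\xi_1\cdots\xi_{i-1}}\,h_{\xi_i}\,W_{\xi_{i+1}\cdots\xi_l}.
\end{equation}

We identify a string $u=a_1\cdots a_{2j}\in[k]^{2j}$ with the word $a_1^*a_2a_3^*\cdots a_{2j}$, so that $W_u$ is an $r\times r$ matrix. Set
\begin{equation}\label{eq:theta}
\Theta_j=\sum_{u\in[k]^{2j}}W_u\otimes W_u^*.
\end{equation}
This is the partial transpose of $\sum_uW_u\otimes\overline{W_u}$. The next estimate is proved in Sec.~\ref{sec:transpose}.

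\begin{lemma}\label{lem:theta}
Under \eqref{eq:comm}, for every fixed $j\ge0$,
\[
\|\Theta_j\|\le(1+\lambda)(2j+1)^2(4\lambda k)^j+o(1).
\]
\end{lemma}

\paragraph{Fock space.}
Let $\F$ be the inner product space with orthonormal basis $(e_u)$, indexed by the strings of even length. Let $\F_l$ be the span of the $e_u$ with $|u|\le2l$. Put $\omega=3\sqrt{\lambda k}$, and define a linear map $\Gamma$ from $\F$ to the $r\times r$ matrices, and numbers $K_l\ge1$, by
\[
\Gamma e_u=\omega^{-j}W_u\quad\text{for }|u|=2j,\qquad K_l=\sum_{j=0}^l\omega^{-2j}\|\Theta_j\| .
\]
The operator $Z_Y(G)$ acts on matrices with values in $R$, by left multiplication on the matrix factor and through the $G_{ab}$ on $R$. The next two lemmas hold for every value of $Y$.

\begin{lemma}\label{lem:fock}
Let $G$ be Hermitian, with $\tr_kG=0$, $\|G\|_\col\le\nu$ and $\|G\|\le\mu$. There is an operator $\hat Z(G)$ on $\F\otimes R$, of norm at most $B$, which maps $\F_l\otimes R$ into $\F_{l+1}\otimes R$ and satisfies
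\[
Z_{Y/\sqrt k}(G)\,(\Gamma\otimes1)=(\Gamma\otimes1)\,\hat Z(G).
\]
\end{lemma}

\begin{proof}
For a string $u=a'b'u'$, two applications of \eqref{eq:wick} give
\[
Y_a^*Y_bW_u=W_{abu}+\delta_{ab}W_u+\lambda\,\delta_{ba'}W_{ab'u'}+\lambda\,\delta_{ba'}\delta_{ab'}W_{u'} .
\]
For the empty string only the first two terms are present. The second term does not contribute to $Z_Y(G)$, because $\sum_aG_{aa}=0$. Define operators on $\F\otimes R$ by
\[
L(e_u\otimes z)=\sum_{a,b}e_{abu}\otimes G_{ab}z,\qquad
Q(e_{a'b'u'}\otimes z)=\sum_ae_{ab'u'}\otimes G_{aa'}z,
\]
with $Q(e_\emptyset\otimes z)=0$. As $G$ is Hermitian, $L^*(e_{a'b'u'}\otimes z)=e_{u'}\otimes G_{b'a'}z$. The required identity therefore holds with
\[
\hat Z(G)=\frac\omega kL+\frac\lambda kQ+\frac\lambda{k\omega}L^*.
\]
We have $L^*L=1\otimes\sum_{a,b}G_{ab}^*G_{ab}$, so $\|L\|\le\sqrt k\,\nu$. The operator $Q$ is $G$ acting on the first letter and on $R$, so $\|Q\|\le\mu$. Thus $\|\hat Z(G)\|\le(3+\frac1{3k})\sqrt\lambda\,\nu+\frac\lambda k\mu\le B$.
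\end{proof}

The second lemma is a form of the partial transposition argument of \cite{Mon13}.

\begin{lemma}\label{lem:stable}
For all $m\ge1$ and all $f\in\F_{l_1}\otimes\cdots\otimes\F_{l_m}$,
\[
\|\Gamma^{\otimes m}f\|\le\|f\|\prod_{i=1}^mK_{l_i}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $F_{\mathbf u}=\Gamma e_{u_1}\otimes\cdots\otimes\Gamma e_{u_m}$, where $\mathbf u$ ranges over tuples with $|u_i|\le2l_i$. For unit vectors $\phi,\phi'$, the Cauchy--Schwarz inequality gives
\[
|\langle\phi,(\Gamma^{\otimes m}f)\phi'\rangle|^2\le\|f\|^2\sum_{\mathbf u}|\langle\phi,F_{\mathbf u}\phi'\rangle|^2
=\|f\|^2\Bigl\langle\phi\otimes\phi',\sum_{\mathbf u}(F_{\mathbf u}\otimes F_{\mathbf u}^*)(\phi'\otimes\phi)\Bigr\rangle .
\]
After reordering the tensor factors, $\sum_{\mathbf u}F_{\mathbf u}\otimes F_{\mathbf u}^*$ equals $\bigotimes_i\sum_{j\le l_i}\omega^{-2j}\Theta_j$. Its norm is at most $\prod_iK_{l_i}$.
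\end{proof}

\subsection{The Gaussian case}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
\emph{The good event.} Assume \eqref{eq:comm}, and fix an integer $p\ge1$. Set
\[
K=1+(1+\lambda)\sum_{j\ge0}(2j+1)^2(4/9)^j,
\]
which does not depend on $p$. By Lemma~\ref{lem:theta}, for each fixed $l$ we have $K_l\le K$ with probability tending to one.

We also need a crude bound valid for all $l$. If $\max_a\|Y_a\|\le2+\sqrt\lambda$, then \eqref{eq:wick} gives $\|W_x\|\le M^{|x|}$, with $M=3+\sqrt\lambda+\lambda$. In that case $K_l\le\Lambda^l$ for every $l$, where $\Lambda=1+k^2M^4/\omega^2$.

Choose $l_0$ such that $\sum_{l>l_0}(\Lambda p)^l/l!\le1$. With probability tending to one, both $K_{l_0}\le K$ and the crude bound hold, and then
\begin{equation}\label{eq:gen}
\sum_{l\ge0}K_l\frac{p^l}{l!}\le Ke^p+1\le2Ke^p .
\end{equation}

\emph{The moment estimate.} On this event, take any $m$, $R$ and $G_1,\dots,G_m$ as in Definition~\ref{def:N}. Write $Z_i=Z_{Y/\sqrt k}(G_i)^{(i)}$, and let $q=pm$. Let $\hat Z_i$ be $\hat Z(G_i)$ acting on the $i$-th factor of $\F^{\otimes m}$ and on $R$.

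Fix unit vectors $z,z'\in R$ and a sequence $i_1,\dots,i_q\in[m]$, in which $i$ occurs $l_i$ times. By Lemma~\ref{lem:fock}, the block $\langle z|Z_{i_1}\cdots Z_{i_q}|z'\rangle$ equals $\Gamma^{\otimes m}f$, where
\[
f=(1\otimes\langle z|)\,\hat Z_{i_1}\cdots\hat Z_{i_q}\,(e_\emptyset^{\otimes m}\otimes z')\in\F_{l_1}\otimes\cdots\otimes\F_{l_m},\qquad\|f\|\le B^q .
\]
By Lemma~\ref{lem:stable}, this block has norm at most $B^q\prod_iK_{l_i}$. Summing over the sequences, and using \eqref{eq:gen} and $q!\le e\sqrt q\,(q/e)^q$, we get
\begin{align*}
\Bigl\|\langle z|\Bigl(\sum_iZ_i\Bigr)^q|z'\rangle\Bigr\|
&\le B^q\sum_{l_1+\dots+l_m=q}q!\prod_i\frac{K_{l_i}}{l_i!}
\le B^q\,\frac{q!}{p^q}\Bigl(\sum_{l\ge0}K_l\frac{p^l}{l!}\Bigr)^m\\
&\le(Bm)^q\,e\sqrt q\,(2K)^m .
\end{align*}

The norm of a block matrix is at most the number of block rows times the largest norm of a block. Here that number is $\dim R\le e^{\kappa m}$. Since $\sum_iZ_i$ is Hermitian and $e\sqrt q\le(e\sqrt p)^m$, taking $q$-th roots yields
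\[
\frac1m\Bigl\|\sum_iZ_i\Bigr\|\le B\,\bigl(2Ke^{\kappa+1}\sqrt p\bigr)^{1/p}.
\]
This bound is uniform in $m$, $R$ and the $G_i$, and it tends to $B$ as $p\to\infty$. Hence $\Nn(Y/\sqrt k)\le B+o(1)$. By \eqref{eq:trivial}, $\Nn(Y/\sqrt k)$ is bounded in $L^2$, so the convergence also holds in $L^1$.

\emph{General dimensions.} Now assume only $r/N\to\lambda$. Choose a rational $\tilde\lambda=s'/s>\lambda$, and set $d=\lceil N/s\rceil$, $\tilde N=sd$ and $\tilde r=s'd$. Then $\tilde r\ge r$ for large $N$. Let $\tilde Y$ be a Gaussian tuple of size $\tilde N\times\tilde r$, and realize $Y_a$ as $(\tilde N/N)^{1/2}$ times the upper left corner of $\tilde Y_a$.

Given $Y$, the upper left $r\times r$ corner of $\tilde Y_a^*\tilde Y_b$ has conditional expectation
\[
\frac N{\tilde N}\,Y_a^*Y_b+\Bigl(1-\frac N{\tilde N}\Bigr)\delta_{ab}.
\]
The last term drops out when $\tr_kG=0$. Compression and conditional expectation are contractive, so
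\[
\frac N{\tilde N}\,\Nn(Y/\sqrt k)\le\E\bigl[\Nn(\tilde Y/\sqrt k)\bigm|Y\bigr].
\]
We apply the commensurate case to $\tilde Y$, and then let $\tilde\lambda$ decrease to $\lambda$.
\end{proof}

\subsection{Haar isometries and unitaries}

We pass to Haar measure by averaging over the modulus in a polar decomposition, as Marcus and Pisier do for linear sums \cite{MP81}. If $S$ is a positive random matrix with $\E\tr S^2=1$ and $\E\tr S^4\le2$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
(\E\tr S)^2\ge\frac12 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:haar}]
Throughout, $\tr_kG=0$ and $\|G\|\le\mu$.

\emph{Unitary model.} Write $Y_a=U_aS_a$ with $S_a\ge0$. The $U_a$ are Haar unitaries, and all the $U_a$ and $S_a$ are independent. We have $\E S_a^2=1$ and $\E\tr S_a^4=2$. By invariance and \eqref{eq:holder}, $\E S_a=\sqrt{c}\,1$ for some $c\ge1/2$. Thus $\E[Y_a^*Y_b|V]=c\,U_a^*U_b$ for $a\ne b$, and it equals $1$ for $a=b$. The diagonal terms drop out, and
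\[
\E\bigl[Z_{Y/\sqrt k}(G)\bigm|V\bigr]=c\,Z_V(G).
\]

\emph{Isometric model.} Write the $kN\times r$ matrix $Y/\sqrt k$ as $VS$ with $S\ge0$. Then $V$ is a Haar isometry independent of $S$, and the law of $S$ is invariant under unitary conjugation. Moreover $\E S^2=1$ and $\E\tr S^4=1+r/(kN)\le2$. By invariance, for every $r\times r$ matrix $T$,
\[
\E[STS]=c\,T+(1-c)\tr(T)\,1,\qquad c=\frac{\E(\Tr S)^2-1}{r^2-1}.
\]
Here $c\le1$, and $\liminf c\ge1/2$ by \eqref{eq:holder}. Consequently
\[
\E\bigl[Z_{Y/\sqrt k}(G)\bigm|V\bigr]=c\,Z_V(G)+(1-c)\,1\otimes\sum_{a,b}\Bigl(\tr(V_a^*V_b)-\frac{\delta_{ab}}k\Bigr)G_{ab}.
\]
The last term has norm at most $\mu\sum_{a,b}|\tr(V_a^*V_b)-\delta_{ab}/k|$. This bound does not depend on $G$, and it tends to zero in probability by concentration of the Haar measure.

In both models, we sum these identities over the $m$ positions and apply Jensen's inequality. This gives
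\[
c\,\Nn(V)\le\E\bigl[\Nn(Y/\sqrt k)\bigm|V\bigr]+o(1).
\]
Proposition~\ref{prop:gauss} then implies $\Nn(V)\le2B+o(1)$.
\end{proof}

\section{Partial transposes of Wick products}\label{sec:transpose}

It remains to prove Lemma~\ref{lem:theta}, and we assume \eqref{eq:comm} throughout. Theorem~\ref{thm:BC} does not apply directly, because the two tensor factors of $\Theta_j$ contain the same matrices. We recover $\Theta_j$ as a conditional expectation of its independent version, as in decoupling arguments for Gaussian chaos \cite{Kwa87}.

Let $Y'$ be an independent copy of $Y$, and let $\E'$ denote expectation over $Y'$. The Gaussian tuples $Y^\pm=(Y\pm Y')/\sqrt2$ are independent. Set
\[
\Xi_j=\sum_{u\in[k]^{2j}}W_u(Y^+)\otimes W_u(Y^-)^*.
\]
In this section, $o(1)$ also denotes a random matrix whose norm tends to zero in $L^p$ for every finite $p$.

\begin{lemma}\label{lem:independent}
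The norm $\|\Xi_j\|$ converges in $L^1$ to a constant which is at most $(1+\lambda)(2j+1)^2(\lambda k)^j$. Moreover, $\tr W_x(Y)=o(1)$ for every nonempty alternating word $x$ of even length.
\end{lemma}

\begin{lemma}\label{lem:decouple}
We have $\E'\,\Xi_j=4^{-j}\Theta_j+o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
By Lemma~\ref{lem:decouple}, $\|\Theta_j\|\le4^j\,\E'\|\Xi_j\|+o(1)$. By Lemma~\ref{lem:independent}, $\E'\|\Xi_j\|$ converges in $L^1$ to the same constant as $\|\Xi_j\|$.
\end{proof}

\subsection{Independent copies}

The following computation is the cut decomposition of Haagerup and Buchholz \cite{Haa79,Buc99}, written for rectangular blocks.

\begin{proof}[Proof of Lemma~\ref{lem:independent}]
Split $Y_a$ into blocks, $Y_a=s^{-1/2}\sum_{\alpha\in[s],\beta\in[s']}e_{\alpha\beta}\otimes g_{a\alpha\beta}$, where the $g_{a\alpha\beta}$ are $d\times d$ matrices with entries of variance $1/d$. Their limit is the circular family $\ell_{a\alpha\beta}+\ell_{a\alpha\beta}'^{\,*}$. Here the $\ell$ and $\ell'$ are the left creation operators of orthonormal vectors on a full Fock space, and the trace is the vacuum state. Put
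\[
T_a=s^{-1/2}\sum_{\alpha,\beta}e_{\alpha\beta}\otimes\ell_{a\alpha\beta},\qquad
T_{a^*}=s^{-1/2}\sum_{\alpha,\beta}e_{\beta\alpha}\otimes\ell'_{a\alpha\beta}.
\]
The limit of $Y_\xi$ is $y_\xi=T_\xi+T_{\xi^*}^*$. For letters of opposite types, $T_{\xi^*}^*T_\eta=\theta(\xi,\eta)\,1$. Induction on \eqref{eq:wick} therefore gives
\begin{equation}\label{eq:cut}
W_{\xi_1\cdots\xi_l}(y)=\sum_{i=0}^lT_{\xi_1}\cdots T_{\xi_i}\,\bigl(T_{\xi_l^*}\cdots T_{\xi_{i+1}^*}\bigr)^*.
\end{equation}
For $l\ge1$, each term has zero vacuum expectation. Voiculescu's theorem and the moment bounds on $\|Y_a\|$ give the claim on traces.

For an alternating word $x$ of length $i$ that starts with a starred letter, let $T_x$ be the product of the corresponding $T_\xi$. Two such words of length $i$ satisfy $T_x^*T_{x'}=\delta_{xx'}\lambda^{\lceil i/2\rceil}$. The row $(T_x)_x$ thus has norm $\lambda^{\lceil i/2\rceil/2}$.

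Let $(b_u)_{u\in[k]^{2j}}$ be operators on a Hilbert space. In $\sum_uW_u(y)\otimes b_u$, the $i$-th term of \eqref{eq:cut} contributes a product of three factors: the row for length $i$, a block matrix whose entries are the $b_u$, and the adjoint of the row for length $2j-i$. The block matrix has norm at most $(\sum_u\|b_u\|^2)^{1/2}$. As $\lceil i/2\rceil+\lceil(2j-i)/2\rceil$ equals $j$ or $j+1$, we obtain
\begin{equation}\label{eq:haagerup}
\Bigl\|\sum_uW_u(y)\otimes b_u\Bigr\|\le(2j+1)\sqrt{1+\lambda}\;\lambda^{j/2}\Bigl(\sum_u\|b_u\|^2\Bigr)^{1/2}.
\end{equation}
In particular $\|W_u(y)\|\le(2j+1)\sqrt{1+\lambda}\,\lambda^{j/2}$. There are $k^{2j}$ strings, so \eqref{eq:haagerup} with $b_u=W_u(y)^*$ gives
\[
\Bigl\|\sum_uW_u(y)\otimes W_u(y)^*\Bigr\|\le(1+\lambda)(2j+1)^2(\lambda k)^j .
\]
By Theorem~\ref{thm:BC}, $\|\Xi_j\|$ converges to the left-hand side. It is bounded in $L^2$, so it converges in $L^1$.
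\end{proof}

\subsection{Conditional expectations}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
\emph{One factor.} We show by induction on the length that every alternating word $x$ satisfies
\begin{equation}\label{eq:OU}
\E'\,W_x(Y^\pm)=2^{-|x|/2}W_x(Y)+o(1).
\end{equation}
This is clear for $|x|\le1$. Consider a word $\xi x$ with $x=\xi_1\cdots\xi_l$ and $l\ge1$.

For a fixed matrix $T$ of the appropriate size, $\E[Y'_\xi TY'_\eta]$ equals $\theta(\xi,\eta)\tr(T)\,1$ if $\xi$ and $\eta$ have opposite types, and it vanishes otherwise. Gaussian integration by parts and \eqref{eq:diff} give
\[
\pm\frac1{\sqrt2}\,\E'\bigl[Y'_\xi W_x(Y^\pm)\bigr]
=\frac12\sum_{i\text{ odd}}\theta(\xi,\xi_i)\,\E'\bigl[\tr\bigl(W_{\xi_1\cdots\xi_{i-1}}(Y^\pm)\bigr)\,W_{\xi_{i+1}\cdots\xi_l}(Y^\pm)\bigr].
\]
By Lemma~\ref{lem:independent}, the terms with $i>1$ are $o(1)$. Inserting this into \eqref{eq:wick}, we find
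\[
\E'\,W_{\xi x}(Y^\pm)=\frac1{\sqrt2}\,Y_\xi\,\E'\,W_x(Y^\pm)-\frac12\,\theta(\xi,\xi_1)\,\E'\,W_{\xi_2\cdots\xi_l}(Y^\pm)+o(1).
\]
By the induction hypothesis and \eqref{eq:wick}, the right-hand side is $2^{-(l+1)/2}W_{\xi x}(Y)+o(1)$. This proves \eqref{eq:OU}.

\emph{Two factors.} Fix $Y$ and $u$, and regard $f=W_u(Y^+)$ and $f'=W_u(Y^-)^*$ as functions of $Y'$. Let $Y''$ and $h$ be further independent copies of $Y$, and put $Y'_t=tY'+\sqrt{1-t^2}\,Y''$. The Gaussian covariance identity reads
\[
\E'[f\otimes f']-\E'f\otimes\E'f'=\int_0^1\E\bigl[\mathrm df_{Y'}(h)\otimes\mathrm df'_{Y'_t}(h)\bigm|Y\bigr]\,\mathrm dt .
\]
By \eqref{eq:diff}, the integrand is a sum of $(2j)^2$ terms, each a bounded constant times the conditional expectation of
\[
(P_1\otimes P_1')\;\E[h_\xi\otimes h_\eta]\;(P_2\otimes P_2').
\]
Here the $P_i$ and $P_i'$ are Wick products of Gaussian tuples, or their adjoints, so their norms have bounded moments. The middle factor vanishes unless $\eta=\xi^*$. In that case it is $1/N$ times the flip of the two tensor factors, which has norm $1/N$. Hence
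\[
\E'[f\otimes f']=\E'f\otimes\E'f'+o(1).
\]
By \eqref{eq:OU}, this equals $4^{-j}W_u(Y)\otimes W_u(Y)^*+o(1)$. Summing over $u$ completes the proof.
\end{proof}

\begin{remark}[Origin of the term $\log(1+\lambda)$]
The factor $k^j$ in Lemma~\ref{lem:theta} cannot be lowered, since the normalized Hilbert--Schmidt norm of $\Theta_j$ already tends to $(\lambda k)^j$. This forces $\omega$ to be at least of order $\sqrt{\lambda k}$, and produces the term $\log(1+\lambda)$ in \eqref{eq:delta}. Determining the additivity rate for $0<\tau<1$ would therefore require more than Lemma~\ref{lem:stable}.
\end{remark}

\end{document}
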